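\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1in]{geometry}


\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\diam}{diam}

\title{The Erd\H os-Hajnal exponent for graphs with bounded VC-dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\eta_d$ be the supremum of all $\eta$ such that every $n$-vertex graph with VC-dimension at most $d$ has a clique or an independent set of size at least $n^{\eta}$. Hanneke and Shaeiri recently proved that $\eta_d=\Theta(1/d)$. We determine this exponent asymptotically: $\eta_d=(1+o(1))/(2d)$. More precisely, every such graph, with independence number $\alpha$ and clique number $\omega$, satisfies $n\le(\alpha\omega)^{d+O(d^{6/7}\log d)}$, and the exponent cannot be lowered below $d-3$. We also show that if $d$ is fixed and $\omega=n^{o(1)}$, then $\alpha\ge n^{1/d-o(1)}$. Here the denominator $d$ is optimal up to an additive constant.
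\end{abstract}

\section{Introduction}

Classical results of Erd\H os and Szekeres \cite{ES} and of Erd\H os \cite{E} show that the largest clique or independent set that can be guaranteed in an $n$-vertex graph has size of order $\log n$. Graphs that come from geometry tend to behave much better. For example, in semi-algebraic graphs of bounded complexity one can always find a clique or an independent set of polynomial size \cite{APPRS}. Erd\H os and Hajnal \cite{EH} conjectured that excluding any fixed induced subgraph has the same effect. Between the semi-algebraic setting and the general conjecture lie the graphs of bounded Vapnik-Chervonenkis dimension. The purpose of this paper is to find the correct exponent for them.

Let $G=(V,E)$ be a graph. We write $\alpha(G)$ and $\omega(G)$ for its independence number and clique number, and $N(v)$ for the neighborhood of a vertex $v$, so that $v\notin N(v)$. The \emph{trace} of $v$ on $W\subset V$ is $N(v)\cap W$. A set $B\subset V$ \emph{shatters} $W$ if every subset of $W$ is the trace of a vertex of $B$. The \emph{VC-dimension} of $G$ is the maximum size of a set shattered by $V$. Let $\eta_d$ be the supremum of all $\eta$ such that $\max\{\alpha(G),\omega(G)\}\ge |V(G)|^{\eta}$ for every graph $G$ with VC-dimension at most $d$.

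Fox, Pach, and Suk \cite{FPS} found a clique or an independent set of size $e^{(\log n)^{1-o(1)}}$ in every $n$-vertex graph of bounded VC-dimension. Nguyen, Scott, and Seymour \cite{NSS} settled the Erd\H os-Hajnal conjecture for these graphs, with $\eta_d\ge 2^{-2^{O(d)}}$. Sun, Wang, and Zeng \cite{SWZ} improved this to $(O(d))^{-d}$, and used random graphs to show that $\eta_d\le 1/d+O(1/d^2)$. Very recently, Hanneke and Shaeiri \cite{HS} proved that $\eta_d=\Omega(1/d)$, which leaves a gap of a constant factor. Our first two theorems close this gap by improving both bounds.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that for every $d\ge2$, every $n$-vertex graph $G$ with VC-dimension at most $d$ satisfies
$$n\le\bigl(\alpha(G)\,\omega(G)\bigr)^{d+Cd^{6/7}\log d}.$$
\end{theorem}

Let $\mathbf R_d(s,t)$ be the least $n$ such that every $n$-vertex graph with VC-dimension at most $d$ has a clique of size $s$ or an independent set of size $t$.

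\begin{theorem}\label{lower}
For every $d\ge12$ there is a $t_0$ such that $\mathbf R_d(s,t)>(st)^{d-3}$ and $\mathbf R_d(2d,t)>t^{d-3}$ for all $s,t\ge t_0$.
\end{theorem}

Taking $s=t$, we obtain the following.

\begin{corollary}
For $d\ge12$, we have $2d-6\le 1/\eta_d\le 2d+O(d^{6/7}\log d)$. In particular, $\eta_d=(1+o(1))/(2d)$ as $d\to\infty$.
\end{corollary}

\medskip

\noindent\textbf{The off-diagonal case.} It was observed in \cite{FPS} that, by a result of Fox and Sudakov, $K_s$-free graphs with VC-dimension $d$ have independent sets of size $n^{1/(c(d)\log s)}$. The theorem of Hanneke and Shaeiri gives $n^{\Omega(1/d)}$ for fixed $s$ and large $n$. When the clique number is small, we can remove the error term from the exponent of $\alpha(G)$, for every value of $d$.

\begin{theorem}\label{offdiag}
For every $d\ge1$ and $\varepsilon>0$ there is a $C=C(d,\varepsilon)$ such that every $n$-vertex graph $G$ with VC-dimension at most $d$ satisfies
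$$n\le\alpha(G)^{d+\varepsilon}\,\omega(G)^{C}.$$
\end{theorem}

\noindent Thus, for fixed $d\ge12$ and $s\ge2d$, and for $t\to\infty$,
$$t^{d-3}<\mathbf R_d(s,t)\le t^{d+o(1)}.$$

\medskip

\noindent\textbf{Methods.} We use a weighted count of shattered sets, and we build cliques and independent sets by joining smaller ones whose members have almost the same neighborhoods. Weighted shattering and repeated joining are also the basis of the work of Hanneke and Shaeiri \cite{HS}, and we claim no novelty for this general approach. The underlying inequality comes from Pajor's proof \cite{P} of the Sauer-Shelah lemma, and the number of shattered sets was used earlier as a potential function, for instance in \cite{AHHM}.

Each join in \cite{HS} costs a factor $2^{O(d)}$. The sharp constant requires that doubling $\alpha\omega$ should cost only $2^{(1+o(1))d}$ on average. This is achieved in Lemma \ref{rounds}, our main new ingredient. As long as we work in sparse sets, we can join independent sets many times and pay the overhead only once. If we run out of sparse sets early, then we can join many cliques instead, and the gain in the clique number pays for the overhead.

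\medskip

\noindent\textbf{Organization.} In Section \ref{close}, we introduce the potential function. Section \ref{joining} contains the joining lemmas, from which we deduce Theorems \ref{main} and \ref{offdiag} in Section \ref{proofs}. Theorem \ref{lower} is proved in Section \ref{random}, and we end with an open problem. Logarithms without a base are natural.

\section{Shattered sets and close neighborhoods}\label{close}

In this section and the next, $G=(V,E)$ is a graph with VC-dimension at most $d$, where $d\ge1$, and $T\ge2$ is an integer parameter.

A \emph{measure} is a function $\pi:V\to[0,\infty)$, extended additively to subsets of $V$. Measures are compared pointwise. The uniform probability measure on a nonempty set $B$ is denoted by $\mu_B$. The \emph{$\pi$-distance} between vertices $u$ and $v$ is $\pi(N(u)\triangle N(v))$. It satisfies the triangle inequality, and we write $\diam_\pi(B)$ for its maximum over $u,v\in B$. For nonempty $B\subset V$, define
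$$\Phi(B,\pi)=\sum_{W\text{ shattered by }B}\ \prod_{w\in W}\pi(w),
\qquad
\Psi(B,\pi)=\frac{|B|^{1-1/T}}{\Phi(B,\pi)},$$
and put $\Phi(\emptyset,\pi)=0$. The term $W=\emptyset$ shows that $\Phi(B,\pi)\ge1$, so $\Psi(B,\pi)\le|B|$. Also, increasing $\pi$ cannot increase $\Psi$.

\begin{lemma}\label{basic}
For all nonempty $B'\subset B\subset V$, all measures $\pi,\sigma$, and all $\lambda\ge1$, we have
$$\Psi(B',\pi)\ge\frac{|B'|}{|B|}\Psi(B,\pi),\qquad
\Psi(B,\lambda\pi)\ge\lambda^{-d}\Psi(B,\pi),\qquad
\Psi(B,\pi+\sigma)\ge e^{-\sigma(V)}\Psi(B,\pi).$$
\end{lemma}

\begin{proof}
The first inequality holds because $\Phi(B',\pi)\le\Phi(B,\pi)$, and the second because shattered sets have at most $d$ elements. For the third, expand each product in $\Phi(B,\pi+\sigma)$. Since subsets of shattered sets are shattered, we get
$$\Phi(B,\pi+\sigma)\le\Phi(B,\pi)\prod_{w\in V}(1+\sigma(w))\le e^{\sigma(V)}\Phi(B,\pi).$$
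\end{proof}

The next lemma takes over the role played in \cite{FPS} by Haussler's packing lemma \cite{H}.

\begin{lemma}\label{cell}
For every nonempty $B\subset V$ and every measure $\pi$, there is a nonempty $B'\subset B$ with $\Psi(B',\pi)\ge\Psi(B,\pi)/2$ and $\diam_\pi(B')\le4dT$.
\end{lemma}

\begin{proof}
We omit $\pi$ from the notation. Let $A$ maximize $\Psi$ among the nonempty subsets of $B$. Fix $w\in V$, and let $\Phi_w$ be the sum of the terms of $\Phi(A)$ with $w\in W$. Then $\sum_w\Phi_w\le d\,\Phi(A)$.

Let $A_1=A\cap N(w)$ and $A_0=A\setminus N(w)$. If $W$ is shattered by both $A_0$ and $A_1$, then $w\notin W$, and $W\cup\{w\}$ is shattered by $A$. Hence
$$\pi(w)\bigl(\Phi(A_0)+\Phi(A_1)-\Phi(A)\bigr)\le\Phi_w.$$
Put $x_i=|A_i|/|A|$. For $x\in(0,1]$, we have $x^{-1/T}\ge1+\log(1/x)/T\ge1+(1-x)/T$. By the choice of $A$, it follows that
$$\Phi(A_i)\ge x_i^{1-1/T}\Phi(A)\ge(x_i+x_0x_1/T)\Phi(A),$$
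and this is also true if $A_i$ is empty. Therefore $2x_0x_1\pi(w)\le T\Phi_w/\Phi(A)$.

Now $2x_0x_1$ is the probability that $w\in N(u)\triangle N(v)$, where $u,v\in A$ are chosen uniformly and independently. Summing over $w$, we find that the expected $\pi$-distance between $u$ and $v$ is at most $dT$. By averaging and Markov's inequality, there is a $u\in A$ such that the set $B'$ of vertices of $A$ within distance $2dT$ of $u$ has size at least $|A|/2$. This set has the required properties.
\end{proof}

\section{Joining cliques and independent sets}\label{joining}

To treat cliques and independent sets together, put $N_1(v)=N(v)$ and $N_0(v)=V\setminus N(v)$. For a \emph{color} $c\in\{0,1\}$, call a set $S$ \emph{$c$-homogeneous} if $u\in N_c(v)$ for all distinct $u,v\in S$. Let
$$M(S)=\bigcup_{u,v\in S}\bigl(N(u)\triangle N(v)\bigr)$$
be the set of vertices that distinguish two members of $S$. For a nonempty set $B$ and a measure $\tau$, define
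$$h_c(B,\tau)=\max\{|S|:\ S\subset B\text{ is $c$-homogeneous and }\tau(M(S))\le1\}.$$
Single vertices show that $h_c(B,\tau)\ge1$. Shrinking $B$ or increasing $\tau$ cannot increase $h_c(B,\tau)$. Finally, $h_0(V,0)=\alpha(G)$ and $h_1(V,0)=\omega(G)$.

The following lemma gives three ways to make $h_c$ smaller. Its first part is the Erd\H os-Szekeres argument, with sets in place of vertices.

\begin{lemma}\label{join}
Let $B\subset V$ be nonempty, let $\tau$ be a measure, and write $h_c=h_c(B,\tau)$. Let $R\ge2$ be an integer, and let $\theta>0$ satisfy $R(\theta+\diam_\tau(B))\le1$.
\begin{enumerate}
\item[(i)] If $|B|\ge8^{2R}\max\{h_0,h_1\}$, then there are a color $c$, a set $B'\subset B$ with $|B'|\ge8^{-2R}|B|$, and a probability measure $\nu$ such that $h_c(B',\tau/\theta+4\nu)\le h_c/R$.

\item[(ii)] Let $c$ be a color and $0<p\le1/2$. If $|B|\ge(4/p)^Rh_c$, then there is a set $B'\subset B$ for which one of the following holds:
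\begin{enumerate}
\item[(a)] $|B'|\ge(p/4)^{R-1}|B|$, and $h_c(B',\tau/\theta+2\nu/p)\le h_c/R$ for some probability measure $\nu$;
\item[(b)] $|B'|\ge\frac12(p/4)^{R-2}|B|$, and $|N_c(v)\cap B'|\le2p|B'|$ for every $v\in B'$.
\end{enumerate}

\item[(iii)] Let $c$ be a color. If $|B|\ge6Rh_c$ and $|N_{1-c}(v)\cap B|\le|B|/(6R)$ for every $v\in B$, then there is a set $B'\subset B$ with $|B'|\ge|B|/2$ and $h_c(B',\tau/\theta+6R\mu_B)\le h_c/R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $S\subset B$ a \emph{$c$-block} if it is $c$-homogeneous, $|S|>h_c/R$, and $\tau(M(S))\le\theta$. As $\theta\le1$, every $c$-block has at most $h_c$ vertices. We claim that there are no $R$ disjoint $c$-blocks $S_1,\ldots,S_R$ whose union $S$ is $c$-homogeneous. Indeed, choosing $v_i\in S_i$, we would have
$$M(S)\subset\bigcup_{i=1}^R\Bigl(M(S_i)\cup\bigl(N(v_1)\triangle N(v_i)\bigr)\Bigr).$$
Thus $\tau(M(S))\le R(\theta+\diam_\tau(B))\le1$, although $|S|>h_c$.

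In each part, we assume that the conclusion fails and construct such blocks. Start with $X_1=B$. Having chosen a $c$-block $S_i\subset X_i$, pick $v_i\in S_i$ and set
$$X_{i+1}=\bigl(X_i\cap N_c(v_i)\bigr)\setminus\bigl(S_i\cup M(S_i)\bigr).$$
Then $X_{i+1}$ is disjoint from $S_i$ and is contained in $N_c(v)$ for every $v\in S_i$. So we reach a contradiction as soon as $R$ of the chosen blocks have the same color.

We begin with (ii). Suppose that $i<R$ and $|X_i|\ge(p/4)^{i-1}|B|$. Let $Y_i$ be the set of $v\in X_i$ with $|N_c(v)\cap X_i|\ge p|X_i|$. We have $|Y_i|\ge|X_i|/2$, since otherwise $X_i\setminus Y_i$ satisfies (b). As (a) fails for $B'=Y_i$ and $\nu=\mu_{X_i}$, there is a $c$-block $S_i\subset Y_i$ with $|M(S_i)\cap X_i|\le p|X_i|/2$. Consequently,
$$|X_{i+1}|\ge p|X_i|-p|X_i|/2-h_c\ge p|X_i|/4.$$
In the end, $|X_R|\ge(p/4)^{R-1}|B|$, and the failure of (a) for $X_R$ supplies the last block.

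For (i), repeat the step above $2R-1$ times with $p=1/2$, each time choosing a color $c$ for which $|Y_i|\ge|X_i|/2$. Such a color exists because $N_0(v)\cup N_1(v)=V$. We have $|X_i|\ge8^{1-i}|B|$ throughout, so $|Y_i|\ge8^{-2R}|B|$, and the failure of (i) supplies the block $S_i$. Some color is used $R$ times.

For (iii), as long as $|X_i|\ge|B|/2$, there is a $c$-block $S_i\subset X_i$ with $|M(S_i)\cap B|\le|B|/(6R)$. Each of $N_{1-c}(v_i)$, $S_i$, and $M(S_i)$ contains at most $|B|/(6R)$ vertices of $B$. Hence $|X_{i+1}|\ge|X_i|-|B|/(2R)$, and we can choose $R$ blocks.
\end{proof}

We now come to the main lemma. Its point is that dividing $h_c$ by $K^r$ costs $K^{dr}$, together with just one further factor whose exponent is $d$.

\begin{lemma}\label{rounds}
Let $K,R\ge2$ be integers, and put
$$P=800TK^T,\qquad L_r=K^{dr}\,(2^{15}K^2T^4)^d\,8^T P^{(R-1)T-r},\qquad C_0=P^R\max_{0\le r\le T}L_r.$$
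Let $c$ be a color, let $B\subset V$ be nonempty, and let $\tau$ be a measure. Write $a=h_c(B,\tau)$ and $b=h_{1-c}(B,\tau/(2R))$, and suppose that $\Psi(B,d\tau)\ge C_0ab$. Then there are an integer $r\in[0,T]$, a nonempty set $B'\subset B$, and a measure $\tau'\ge\tau$ such that
\begin{enumerate}
\item[(i)] $h_c(B',\tau')\le a/K^r$;
\item[(ii)] if $r<T$, then $h_{1-c}(B',\tau')\le b/R$;
\item[(iii)] $\Psi(B',d\tau')\ge\Psi(B,d\tau)/L_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
The proof consists of $T$ rounds, each of which will be called either \emph{dense} or \emph{sparse}. Put
$$p_i=\frac{K^{i-1-T}}{200T},\qquad \beta_i=1-\frac{i}{4T}-\frac{K^{i-T}}4.$$
Then $1>\beta_0>\cdots>\beta_T=1/2$, and $p_i/4\ge1/P$ for $i\ge1$.

We maintain a set $X$, measures $\sigma$ and $\pi$, and the number $j$ of sparse rounds so far. Initially, $X=B$, $\sigma=0$, $\pi=16KT^2d\tau$, and $j=0$. After $i$ rounds, we will have
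\begin{align}
h_c\bigl(X,(K^j\tau+\sigma)/\beta_i\bigr)&\le a/K^j,\label{inv1}\\
\diam_\sigma(X)&\le\frac{i}{8T}K^{i-T},\label{inv2}\\
\pi&\ge16KT^2d\,K^j\tau+\frac{d}{6KT}\,\sigma.\label{inv3}
\end{align}
These hold for $i=0$. The lower bounds on the sizes of the sets to which we apply Lemma \ref{join} will be checked at the end.

\medskip

\noindent\emph{Round $i$.} First, use Lemma \ref{cell} to replace $X$ by a subset with $\diam_\pi(X)\le4dT$. By (\ref{inv3}), we then have $\diam_{K^j\tau}(X)\le1/(4KT)$. Let $\rho=K^j\tau+\sigma$. Using (\ref{inv2}) for $i-1$, we obtain
\begin{equation}\label{budget}
K\diam_\rho(X)\le\frac1{4T}+\frac{K^{i-T}}8\le\beta_{i-1}-\beta_i.
\end{equation}
Since $\diam_\tau(X)\le1$, we may apply Lemma \ref{join}(ii) to $X$ with the measure $\tau/(2R)$, the color $1-c$, $\theta=1/(2R)$, and $p=p_i$. Let $Y\subset X$ be the resulting set.

If (a) holds, then the round is \emph{dense}. In this case, there is a probability measure $\nu_i$ with
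\begin{equation}\label{dense}
h_{1-c}(Y,\tau+2\nu_i/p_i)\le b/R.
\end{equation}
Replace $X$ by $Y$ and $\pi$ by $\pi+(d/T)\nu_i$, leaving $\sigma$ and $j$ unchanged. Conditions (\ref{inv1})--(\ref{inv3}) persist by monotonicity.

Otherwise (b) holds, and the round is \emph{sparse}. For every $v\in Y$, we have $\mu_Y(N_{1-c}(v))\le2p_i\le1/(6K)$. In particular, $\diam_{\mu_Y}(Y)\le4p_i$. Apply Lemma \ref{join}(iii) to $Y$ with the measure $\rho/\beta_{i-1}$, the color $c$, $K$ in place of $R$, and $\theta=\beta_i/(K\beta_{i-1})$. The condition on $\theta$ follows from (\ref{budget}). We obtain a set $Z\subset Y$ with $|Z|\ge|Y|/2$ and
$$h_c(Z,K\rho/\beta_i+6K\mu_Y)\le a/K^{j+1}.$$
Make the replacements
$$X\leftarrow Z,\qquad \sigma\leftarrow K\sigma+6K\mu_Y,\qquad \pi\leftarrow K\pi+(d/T)\mu_Y,\qquad j\leftarrow j+1.$$
Then (\ref{inv1}) holds because $\beta_i\le1$, and (\ref{inv3}) is preserved. So is (\ref{inv2}), since the new diameter is at most
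$$K\cdot\frac{i-1}{8T}K^{i-1-T}+24Kp_i\le\frac{i}{8T}K^{i-T}.$$

\medskip

\noindent\emph{The outcome.} After round $T$, set $r=j$, $B'=X$, and $\tau'=400KT^2\pi/d$. By (\ref{inv3}), we have $\tau'\ge2(K^r\tau+\sigma)\ge\tau$, so (i) follows from (\ref{inv1}).

If $r<T$, consider the last dense round, say round $i$. Just after it, $\pi\ge d\tau+(d/T)\nu_i$. Each of the remaining $T-i$ rounds multiplies $\pi$ by at least $K$. Therefore
$$\tau'\ge\tau+400TK^{T-i+1}\nu_i=\tau+2\nu_i/p_i,$$
and (ii) follows from (\ref{dense}).

For (iii), we follow the value of $\Psi(X,\pi)$, using Lemmas \ref{basic} and \ref{cell}. Passing from $d\tau$ to the initial $\pi$ divides $\Psi$ by at most $(16KT^2)^d$. A dense round divides it by at most $2P^{R-1}e^{d/T}$, and a sparse round by at most $8P^{R-2}K^de^{d/T}$. Passing from the final $\pi$ to $d\tau'$ divides it by at most $(400KT^2)^d$. Since $6400e<2^{15}$, the product of these factors is at most $L_r$.

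The same estimate, applied to the steps completed so far, shows that every set to which we apply Lemma \ref{join} has size at least $\Psi(B,d\tau)/\max_rL_r\ge P^Rab$. This is at least $(4/p_i)^Rb$ and at least $6Ka$, as required.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{offdiag}}\label{proofs}

The \emph{lexicographic product} of graphs $G_1,\ldots,G_m$ has vertex set $V(G_1)\times\cdots\times V(G_m)$. Two distinct tuples are adjacent if their entries are adjacent in the first coordinate in which they differ. Both $\alpha$ and $\omega$ are multiplicative under this product. We will use it to remove a constant factor in Theorem \ref{main}, and again in Section \ref{random}.

Call a set $W$ of $k$ vertices of a graph \emph{rich} if the vertices outside $W$ have at least $2^k-2k-2$ distinct traces on $W$. A graph and its complement have the same rich sets.

\begin{lemma}\label{product}
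Let $k\ge3$. If none of $G_1,\ldots,G_m$ has a rich set of size $k$, then their lexicographic product has VC-dimension less than $k$.
\end{lemma}

\begin{proof}
Suppose that a set $W$ of size $k$ is shattered in the product, and let $i$ be the first coordinate in which the members of $W$ do not all agree. Assume that distinct $w,w'\in W$ have $w_i=w'_i$, and choose $w''\in W$ with $w''_i\ne w_i$. Any vertex adjacent to $w$ but not to $w'$ agrees with $w$ in the first $i$ coordinates, and this determines whether it is adjacent to $w''$. So $\{w\}$ and $\{w,w''\}$ are not both traces, a contradiction.

Hence $W'=\{w_i:w\in W\}$ has size $k$. A vertex that differs from the members of $W$ before coordinate $i$ has trace $\emptyset$ or $W$. Of the other vertices $v$, those with $v_i\in W'$ give at most $2k$ traces, since $v_i$ determines all but one of their adjacencies to $W$. For the remaining vertices, the trace on $W$ is determined by the trace of $v_i\notin W'$ on $W'$. Thus $W'$ is rich in $G_i$, a contradiction.
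\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
First suppose that $d\ge d_0=2^{29}14^7$, and set
$$T=\lfloor(2^{-29}d)^{1/7}\rfloor,\qquad R=2^{29}T^5,\qquad K=2,\qquad D=d\left(1+\frac{\log_2R}{T}\right).$$
Then $T\ge14$, $RT^2\le d$, and $P=800T2^T\le4^T$. Write $H(B,\tau)=h_0(B,\tau)h_1(B,\tau)$, and let $C_1=C_1(d)$ be sufficiently large. We claim that if $\Psi(B,d\tau)\ge C_1H(B,\tau)$, then there is a pair $(B',\tau')$ with
\begin{equation}\label{step}
H(B',\tau')<H(B,\tau)\qquad\text{and}\qquad
\frac{\Psi(B',d\tau')}{H(B',\tau')^D}\ge\frac{\Psi(B,d\tau)}{H(B,\tau)^D}.
\end{equation}

Apply Lemma \ref{cell} with $\pi=8RTd\tau$ to obtain $B_0\subset B$ with $\diam_\tau(B_0)\le1/(2R)$. Next, apply Lemma \ref{join}(i) to $B_0$ and $\tau$ with $\theta=1/(2R)$. This gives a color $c$, a set $B_1\subset B_0$, and a measure $\tau_1=2R\tau+4\nu$, with $\nu(V)=1$, such that
$$h_c(B_1,\tau_1)\le h_c(B,\tau)/R,\qquad h_{1-c}(B_1,\tau_1/(2R))\le h_{1-c}(B,\tau).$$
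The second inequality holds by monotonicity. Since $d\tau_1\le\pi+4d\nu$, Lemmas \ref{basic} and \ref{cell} give
$$\Psi(B_1,d\tau_1)\ge\frac{\Psi(B,d\tau)}{2\cdot8^{2R}(8e^4RT)^d}.$$
Now apply Lemma \ref{rounds} to $c$, $B_1$, and $\tau_1$ to obtain $r$, $B'$, and $\tau'$. The losses in $\Psi$ are bounded in terms of $d$, so the size conditions in both Lemma \ref{join}(i) and Lemma \ref{rounds} hold if $C_1$ is large enough.

We have $8e^4<2^9$ and $2\cdot8^{2R+T}P^{RT}\le8^{RT^2}\le8^d$. Therefore
$$\frac{\Psi(B,d\tau)}{\Psi(B',d\tau')}\le8^d\,(2^9RT)^d\,2^{dr}\,(2^{17}T^4)^d=(2^rR^2)^d.$$
If $r<T$, then $H(B',\tau')\le H(B,\tau)/(2^rR^2)$, and (\ref{step}) follows from $D\ge d$. If $r=T$, then $H(B',\tau')\le H(B,\tau)/(2^TR)$, and (\ref{step}) follows from
$$(2^TR)^D\ge(2^TR)^d\,2^{T(D-d)}=(2^TR^2)^d.$$
This proves the claim.

Start with $(V,0)$ and apply the claim as long as possible. Since $H$ is a positive integer, we arrive at a pair with $\Psi(B,d\tau)<C_1H(B,\tau)\le C_1H(B,\tau)^D$. As $\Psi(V,0)=n^{1-1/T}$, it follows from (\ref{step}) that
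\begin{equation}\label{almost}
n\le C_1^2\bigl(\alpha(G)\omega(G)\bigr)^{E(d)},\qquad\text{where }E(d)=\frac{D}{1-1/T}=d+O(d^{6/7}\log d).
\end{equation}

Finally, let $d\ge2$ be arbitrary, and put $k=d+3$. By the Sauer-Shelah lemma \cite{Sa,Sh}, the number of traces on any $k$ vertices of $G$ is at most
$$\sum_{i=0}^{d}\binom ki=2^k-1-k-\binom k2<2^k-2k-2.$$
By Lemma \ref{product}, the lexicographic product of $m$ copies of $G$ has VC-dimension at most $d'=\max\{d+2,d_0\}$. Apply (\ref{almost}) to this product, take $m$th roots, and let $m\to\infty$. We get $n\le(\alpha(G)\omega(G))^{E(d')}$, and $E(d')\le d+Cd^{6/7}\log d$ for an absolute constant $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{offdiag}]
Let $R=2$ and $T=K$, where $K=K(d,\varepsilon)$ is so large that
$$4^dL_T=K^{dK}(2^{17}K^6)^d\,8^K\le K^{(d+\varepsilon/2)K}
\qquad\text{and}\qquad
\frac{d+\varepsilon/2}{1-1/K}\le d+\varepsilon.$$
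Choose $A\ge1$ with $2^A\ge4^d\max_rL_r$, and define
$$F(B,\tau)=\frac{\Psi(B,d\tau)}{h_0(B,\tau)^{d+\varepsilon/2}\,h_1(B,\tau)^A}.$$

Suppose that $F(B,\tau)\ge4^dC_0$. Since $\Psi(B,4d\tau)\ge4^{-d}\Psi(B,d\tau)$, we may apply Lemma \ref{rounds} to $B$ and $4\tau$ with $c=0$. Here $a\le h_0(B,\tau)$ and $b=h_1(B,\tau)$. In passing from $(B,\tau)$ to the resulting pair $(B',\tau')$, neither $h_0$ nor $h_1$ increases. If $r=T$, then $h_0$ is divided by at least $K^K$, and $\Psi$ by at most $K^{(d+\varepsilon/2)K}$. If $r<T$, then $h_1$ is divided by at least $2$, and $\Psi$ by at most $2^A$. In both cases, $F(B',\tau')\ge F(B,\tau)$, while the positive integer $h_0h_1$ decreases. This step could then be repeated forever, which is impossible.

Thus $F(V,0)<4^dC_0$, which implies
$$n\le(4^dC_0)^2\,\alpha(G)^{d+\varepsilon}\,\omega(G)^{2A}.$$
If $\omega(G)\ge2$, the constant factor can be absorbed into the power of $\omega(G)$. If $\omega(G)=1$, then $n=\alpha(G)$, and there is nothing to prove.
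\end{proof}

\section{Random constructions}\label{random}

Sparse random graphs were used as examples of bounded VC-dimension in \cite{FPS} and \cite{SWZ}. We gain a factor of two in the exponent by taking the product of one such graph with the complement of another.

\begin{proof}[Proof of Theorem \ref{lower}]
Let $k=d+1\ge13$ and $x=d-5/2$. Consider the random graph $G(N,p)$ with $p=N^{-1/x}$, where $N\to\infty$.

If a set of size $k$ is rich, then there are $m=\binom k3-2k-2$ vertices outside it, each with exactly $k-3$ neighbors in it. Since $Np^{k-3}=p^{1/2}$, the probability that such a set exists is at most
$$N^k\left(N\binom k3p^{k-3}\right)^m=O_d\bigl(p^{m/2-xk}\bigr).$$
This tends to $0$, because $12(m/2-xk)=k^3-15k^2+32k-12>0$ for $k\ge13$. The expected number of cliques of size $2d$ is at most $N^{2d}p^{d(2d-1)}=p^{4d}=o(1)$. For $u=\lceil3p^{-1}\log N\rceil$, the expected number of independent sets of size $u$ is at most $(Ne^{-p(u-1)/2})^u=o(1)$. Hence, for every large $N$, there is an $N$-vertex graph $G_N$ with no rich set of size $d+1$ and with
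$$\omega(G_N)<2d,\qquad\alpha(G_N)\le3N^{1/x}\log N.$$

Take $N=t^{d-3}$ and $N'=s^{d-3}$. Since $d-3<x$, we have $\alpha(G_N)<t/(2d)$ and $\alpha(G_{N'})<s/(2d)$ for all sufficiently large $s$ and $t$. By Lemma \ref{product}, the lexicographic product of $G_N$ and the complement of $G_{N'}$ has VC-dimension at most $d$. It has $(st)^{d-3}$ vertices, its independence number is $\alpha(G_N)\omega(G_{N'})<t$, and its clique number is $\omega(G_N)\alpha(G_{N'})<s$. This proves the first inequality. By Lemma \ref{product} with a single factor, $G_N$ itself has VC-dimension at most $d$, which proves the second.
\end{proof}

\section{Concluding remarks}

\noindent\textbf{The second-order term.} Our results determine the leading term of $1/\eta_d$, but not the order of the error. We were unable to settle the following question.

\begin{problem}
Is there an absolute constant $C$ such that every $n$-vertex graph $G$ with VC-dimension at most $d$ satisfies $n\le(\alpha(G)\omega(G))^{d+C}$?
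\end{problem}

A positive answer would give $1/\eta_d=2d+O(1)$. By Theorem \ref{offdiag} with $\varepsilon=1$, the inequality holds with $C=2$ whenever $\omega(G)\le\alpha(G)^{\delta}$, for a suitable $\delta=\delta(d)>0$. In the proof of Theorem \ref{main}, the error term has order $d\log T/T$. The number $T$ of rounds is limited because we need $R$ of order $T^5$ to pay for the overhead, and $RT^2\le d$ to control the cost of passing to common neighborhoods.

\begin{thebibliography}{99}

\bibitem{AHHM} N. Alon, S. Hanneke, R. Holzman, and S. Moran, A theory of PAC learnability of partial concept classes, \emph{Proc. 62nd IEEE Symposium on Foundations of Computer Science} (2021), 658--671.

\bibitem{APPRS} N. Alon, J. Pach, R. Pinchasi, R. Radoi\v ci\'c, and M. Sharir, Crossing patterns of semi-algebraic sets, \emph{J. Combin. Theory Ser. A} \textbf{111} (2005), 310--326.

\bibitem{E} P. Erd\H os, Some remarks on the theory of graphs, \emph{Bull. Amer. Math. Soc.} \textbf{53} (1947), 292--294.

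\bibitem{EH} P. Erd\H os and A. Hajnal, Ramsey-type theorems, \emph{Discrete Appl. Math.} \textbf{25} (1989), 37--52.

\bibitem{ES} P. Erd\H os and G. Szekeres, A combinatorial problem in geometry, \emph{Compositio Math.} \textbf{2} (1935), 463--470.

\bibitem{FPS} J. Fox, J. Pach, and A. Suk, Erd\H os-Hajnal conjecture for graphs with bounded VC-dimension, \emph{Discrete Comput. Geom.} \textbf{61} (2019), 809--829.

\bibitem{HS} S. Hanneke and A. Shaeiri, Shattering, stars, and thresholds, arXiv:2612.37345 (2026).

\bibitem{H} D. Haussler, Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik-Chervonenkis dimension, \emph{J. Combin. Theory Ser. A} \textbf{69} (1995), 217--232.

\bibitem{NSS} T. Nguyen, A. Scott, and P. Seymour, Induced subgraph density. VI. Bounded VC-dimension, \emph{Adv. Math.} \textbf{482} (2025), 110601.

\bibitem{P} A. Pajor, \emph{Sous-espaces $\ell_1^n$ des espaces de Banach}, Travaux en Cours 16, Hermann, Paris, 1985.

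\bibitem{Sa} N. Sauer, On the density of families of sets, \emph{J. Combin. Theory Ser. A} \textbf{13} (1972), 145--147.

\bibitem{Sh} S. Shelah, A combinatorial problem; stability and order for models and theories in infinitary languages, \emph{Pacific J. Math.} \textbf{41} (1972), 247--261.

\bibitem{SWZ} S. Sun, Y. Wang, and J. Zeng, A single-exponential Erd\H os-Hajnal bound for graphs of bounded VC-dimension, arXiv:2607.09049 (2026).

\end{thebibliography}

\end{document}
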